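# Optimal Hamilton packings throughout the random digraph process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, with high probability, every digraph in the random digraph process contains as many arc-disjoint Hamilton cycles as its minimum semidegree. This answers a question of Frieze. In particular, the binomial random digraph $D_{n,p}$ has this property with high probability for every $p=p(n)\in[0,1]$. Ferber and Mond proved this for $p\ge \log^{15}n/n$.

## 1. Introduction

For a digraph $D$, let $\delta^\pm(D)$ be the minimum of all its in- and out-degrees. Let $\psi(D)$ be the maximum number of arc-disjoint directed Hamilton cycles in $D$. Clearly $\psi(D)\le\delta^\pm(D)$.

The *random digraph process* $(D_m)_{0\le m\le n(n-1)}$ starts with $n$ isolated vertices and adds the $n(n-1)$ possible arcs one at a time in uniformly random order. We write "whp" for "with probability tending to 1".

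### Previous results

- Frieze [7] proved that, for each *fixed* $k$, whp the process contains $k$ arc-disjoint Hamilton cycles as soon as $\delta^\pm\ge k$. This covers $p\le(\log n+O(\log\log n))/n$.
- Ferber, Kronenberg and Long [2] proved that whp $\psi(D_{n,p})=(1-o(1))np$ for $p\gg\log^4n/n$. Ferber and Long [4] extended this to $p\gg\log^3n/n$.
- Ferber and Mond [5] proved that whp $\psi(D_{n,p})=\delta^\pm(D_{n,p})$ for each $p\ge\log^{15}n/n$. For constant $p$ this rests on work of Kühn and Osthus [12].

Cooper and Frieze [1] recently packed a bounded number of Hamilton cycles in a different model, which has linearly many arcs and is conditioned on its minimum degree. For the undirected graph $G_{n,p}$, optimal packings are known for every $p$; see [10, 11, 13] and the references there.

Thus the exact problem for $D_{n,p}$ was open between the Hamiltonicity window and $\log^{15}n/n$. Frieze [8, Section 5.2] asked the stronger question of whether whp $\psi(D_m)=\delta^\pm(D_m)$ throughout the process.

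### New results

**Theorem 1.** With probability $1-O(1/\log^2n)$,
$$\psi(D_m)=\delta^\pm(D_m)\qquad\text{simultaneously for all }0\le m\le n(n-1).$$

Equivalently, for all $1\le k\le n-1$ at once, the arc that raises the minimum semidegree to $k$ also creates $k$ arc-disjoint Hamilton cycles. Conditioning $D_{n,p}$ on its number of arcs gives the following.

**Corollary 2.** Uniformly in $p\in[0,1]$, we have $\psi(D_{n,p})=\delta^\pm(D_{n,p})$ with probability $1-O(1/\log^2n)$.

### Method and credit

The proof in [5] uses a gap between the two smallest degrees. Such a gap cannot persist throughout the process, and we do not use the result of [5].

For each $k\le 10^{-4}n$ we proceed as follows.

1. We expose most of the digraph, including all arcs at a small set $L$ of low-degree vertices, and find $k$ disjoint 1-factors.
2. We cut their cycles open and join the pieces into Hamilton cycles using *fake* arcs that avoid $L$.
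3. We eliminate the fake arcs using the unexposed pairs.

The key estimate is Lemma 7, which lets us ensure that no vertex meets many fake arcs. It bounds the sum of the reciprocal lengths of the cycles through a vertex by $O(\log^2(k+\log n))$. The third-moment argument in [5] gives about $k^{1/3}\log n$. For $k>10^{-4}n$ we use the theorem of Kühn and Osthus.

Several ideas come from earlier work. Randomly relabelling the heads of arcs is used in [3, 5]. Exposing the edges at low-degree vertices first is used in [11]. Double rotations are due to Frieze [7], and we perform them in two separate halves of a path as in [5]. Exposing pairs only when needed is in the spirit of the online sprinkling of Ferber and Vu [6]. Temporary fake edges are a standard device.

## 2. Preliminaries

Logarithms are natural and $n$ is sufficiently large. Implicit constants are absolute, and in particular do not depend on $k$.

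A digraph is a subset of $V\times V$, where $V=[n]$. Auxiliary digraphs may have loops, and a loop contributes one to both degrees of its vertex. Put $e_G(A,B)=|G\cap(A\times B)|$. A *$k$-factor* is a spanning subdigraph in which all in- and out-degrees equal $k$. A pair *meets* $L$ if one of its ends is in $L$, and is *inside* $L$ if both are.

Let $U_{xy}$, for $(x,y)\in V\times V$, be independent uniform labels in $[0,1]$. Put $\Gamma(t)=\{(x,y):U_{xy}\le t\}$, and let $D(t)$ be $\Gamma(t)$ without its loops. As $t$ increases, $D(t)$ runs through the random digraph process. Let $\tau_k$ be the first $t$ with $\delta^\pm(D(t))\ge k$.

**Tail bounds.** If $X$ is binomial with mean $\mu$ and $u>0$, then
$$\mathbb P(X\le\mu-u)\le e^{-u^2/(2\mu)},\qquad 
\mathbb P(X\ge\mu+u)\le e^{-\frac u2\log(1+u/\mu)}\le e^{-u^2/(2\mu+u)}.\tag{1}$$
These follow from [9, Theorem 2.1] and the inequality $\log(1+x)\ge 2x/(2+x)$.

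**Factors.** By the Gale–Ryser criterion (see [14]), $G$ has a $k$-factor if and only if $e_G(A,B)\ge k(|A|+|B|-n)$ for all $A,B\subseteq V$. Call $(A,Z)$ an *obstruction* if
$$|A|+|Z|\le n\quad\text{and}\quad e_G(A,V\setminus Z)<k(|A|-|Z|).$$
If $G$ has no $k$-factor, then $G$ or its reverse has an obstruction: reverse if necessary so that $|A|\le|B|$, and take $Z=V\setminus B$. Every obstruction satisfies $|Z|<|A|\le|V\setminus Z|$ and
$$e_G(A,V\setminus Z)<k|A|\,|V\setminus Z|/n.\tag{2}$$

**Parameters.** Let $\gamma=10^{-4}$ and $\varepsilon=10^{-8}$. For $1\le k\le\gamma n$ put
$$h=k+\log n,\qquad w=\sqrt{h\log n},\qquad s=s_k=\lceil\varepsilon w\rceil .$$
Then $\log n\le w\le h$ and $s\le2\varepsilon w$. Also
$$\varepsilon\log n\le s\le\sqrt{n\log n},\qquad k\log n=O(s^2),\qquad k\le s^2,\qquad n^{-2}\le s^{-3}.$$
If $k\le n^{1/6}$, then $n^{-0.3}\le s^{-3}$. If $k>n^{1/6}$, then $s\ge n^{1/12}$.

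We shall prove the following two propositions.

**Proposition 3.** For $1\le k\le\gamma n$, we have $\mathbb P\big(\psi(D(\tau_k))<k\big)=O(s_k^{-3})$.

**Proposition 4.** With probability $1-O(1/n)$, we have $\psi(D(\tau_k))\ge k$ for all $\gamma n<k\le n-1$.

*Proof of Theorem 1.* We have
$$\sum_k s_k^{-3}\le \varepsilon^{-3}(\log n)^{-3/2}\sum_{k\ge1}(k+\log n)^{-3/2}=O(1/\log^2n).$$
So with the stated probability, $\psi(D(\tau_k))\ge k$ for every $k$. Any $D(t)$ with $\delta^\pm(D(t))=k\ge1$ contains $D(\tau_k)$. ∎

In Sections 3–5, fix $1\le k\le\gamma n$.

**Definition.** Let $G$ be a digraph and $L\subseteq V$. A *draft* for $(G,L)$ consists of Hamilton cycles $H_1,\dots,H_k$ of the complete digraph on $V$, with each arc of each $H_i$ declared *real* or *fake*, such that:

- **(D1)** the sets of real arcs of $H_1,\dots,H_k$ are pairwise disjoint subsets of $G$;
- **(D2)** no fake arc meets $L$;
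- **(D3)** counted with multiplicity over the $k$ cycles, there are at most $s^2\log n$ fake arcs, and each vertex is an end of at most $\sqrt s$ of them.

## 3. Eliminating fake arcs

**Lemma 5.** Suppose that $|L|\le4n^{0.01}$ and that $(G,L)$ has a draft. Let $\Omega$ be a loopless digraph on $V\setminus L$, disjoint from $G$, with all in- and out-degrees at least $0.99n$. Let $R$ contain each pair of $\Omega$ independently with probability $q\ge s/n$. Then, with probability $1-O(s^{-3})$, the digraph $G\cup R$ contains $k$ arc-disjoint Hamilton cycles.

*Proof.* Put
$$b=\lceil ns^{-3/4}\rceil,\qquad T=\lceil2\sqrt b\,\rceil,\qquad\rho=e^{-s^{1/4}}.$$
Note that $T=o(b)$ and $b\sqrt s=o(n)$.

We reveal $R$ by querying pairs. A pair is *open* if it belongs to $\Omega$ and has not been queried. To *search* a set of at least $b$ open pairs, we query $b$ of them. The search succeeds if one of these is in $R$, and we then select one such pair. Given the past, a search fails with probability at most $(1-s/n)^b\le\rho$.

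We work in rounds. Each round eliminates one remaining fake arc, whose ends are the *roots* of the round. There are at most $s^2\log n$ rounds, and each vertex is a root at most $\sqrt s$ times.

In a given round, call a vertex *heavy* if it is in $L$ or lies in at least $n/200$ pairs queried in earlier rounds. By construction, every round will obey the following rules.

- **(R1)** It makes at most $8T+1$ searches.
- **(R2)** Each vertex lies in at most $3b$ of the pairs it queries.
- **(R3)** No pair it queries contains a heavy vertex other than a root.

By (R1), the total number of queries is at most
$$9Tb\,s^2\log n=O(n^{3/2}s^{7/8}\log n)=o(n^2).$$
So there are always $o(n)$ heavy vertices. By (R2) and (R3), no vertex ever lies in more than $n/200+3b(1+\sqrt s)\le n/100$ queried pairs. Hence, at all times,
$$\text{every }v\notin L\text{ is the tail of at least }0.98n\text{ open pairs, and the head of at least }0.98n.\tag{3}$$

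We now describe a round. Delete the chosen fake arc from its cycle $H$. Split the resulting Hamilton path at a middle arc $e$ into a first part $P^-$ and a second part $P^+$, each with at least $(n-1)/2$ vertices.

*Rotating $P^+$.* Let $X$ be any set of at most $n/20$ vertices. We build a list of paths with the same vertex set and first vertex as $P^+$. Initially the list contains only $P^+$, and only its last vertex, which is a root, is *marked*. An *attempt* on a listed path $v_1\dots v_\ell$ has two steps.

1. Search the open pairs $(v_\ell,v_{i+1})$ for which $1\le i<\ell/2$, neither $v_i$ nor $v_{i+1}$ is heavy, and $v_i$ is unmarked. If the search succeeds, take the selected $i$, mark $v_i$, and go to step 2.
2. Search the open pairs $(v_i,v_{j+1})$ for which $\ell/2\le j<\ell$, neither $v_j$ nor $v_{j+1}$ is heavy, and $v_j$ is unmarked and not in $X$. If the search succeeds, take the selected $j$, mark $v_j$, and append to the list the path
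$$v_1\dots v_i\;v_{j+1}\dots v_\ell\;v_{i+1}\dots v_j .$$

Process the listed paths in order, making two attempts on each. Stop when $T$ paths have been appended or the list is exhausted.

This uses at most $4T$ searches and marks at most $4T+1$ vertices. By (3), every search has at least $n/4-0.02n-0.05n-o(n)\ge b$ eligible pairs. Thus each attempt fails with conditional probability at most $2\rho$.

If the list is exhausted after $u$ paths have been processed, then $u+1$ of the first $2u$ attempts failed. The probability of exhaustion is therefore at most $\sum_{u\ge1}4^u(2\rho)^{u+1}=O(\rho)$. Otherwise we obtain $T$ paths whose last vertices are distinct, not heavy, and outside $X$.

*Closing the cycle.* Apply this procedure to $P^+$ with $X=\emptyset$, and let $Y^+$ be the set of $T$ new last vertices. Now let $X$ be the set of vertices $x$ for which fewer than $T/2$ pairs of $Y^+\times\{x\}$ are open. By (3), $|X|T/2\le0.02nT$, so $|X|\le n/20$.

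Apply the procedure to $P^-$ with this set $X$ and with all directions reversed. This gives a set $Y^-$ of $T$ new first vertices outside $X$. These queries lie inside $V(P^-)$, so $Y^+\times Y^-$ still contains at least $T^2/2\ge b$ open pairs. Search them.

If this search succeeds, then the selected pair, the two corresponding paths and the arc $e$ form a Hamilton cycle. It replaces $H$. The newly selected arcs on it are declared real, and its other arcs keep their status. The chosen fake arc has disappeared and no fake arc has been created. The real arcs of the $k$ cycles remain disjoint, because $\Omega\cap G=\emptyset$ and no pair is queried twice.

*Checking the rules.* Rules (R1) and (R3) are immediate. In each search except the last, all pairs share a *centre*, namely $v_\ell$ or $v_i$. The marking ensures that a vertex is the centre of at most two searches in a round. It lies in at most one pair of each search with a different centre, and in at most $T$ pairs of the last search. The total is at most $2b+9T\le3b$, which proves (R2).

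Each round fails with conditional probability $O(\rho)$. The total failure probability is $O(\rho s^2\log n)=O(s^{-3})$. ∎

## 4. Finding a draft

### 4.1 Cycles of randomly relabelled permutations

**Lemma 6.** Let $\varphi$ be a uniformly random bijection between two sets of size $N$. Let $a_1,\dots,a_r$ be distinct elements of its domain, and let $z_1,\dots,z_r$ be arbitrary. Then $X=|\{i:\varphi(a_i)=z_i\}|$ satisfies $\mathbb E2^X\le e$, and $\mathbb P(X\ge j)\le1/j!$ for every integer $j\ge 0$.

*Proof.* For $j\le r$ we have $\mathbb E\binom Xj\le\binom rj\frac{(N-j)!}{N!}\le\frac1{j!}$. Both claims follow, using $2^X=\sum_j\binom Xj$. ∎

Let $L\subsetneq V$ and $W=V\setminus L$. Let $f_1,\dots,f_k$ be permutations of $V$ such that $f_1(v),\dots,f_k(v)$ are distinct for every $v$. Let $\pi$ be uniformly random among the permutations of $V$ that fix $L$ pointwise, and put $\sigma_i=\pi\circ f_i$. Let $C_i(v)$ be the cycle of $\sigma_i$ through $v$, and let $c_i(v)$ be its length.

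For a permutation $f$ of $V$, let $f'$ be the permutation of $W$ obtained by deleting the elements of $L$ from its cycle notation. Since $\pi$ fixes $L$ pointwise, $\sigma_i'=\pi|_W\circ f_i'$. Consequently,
$$\sigma_i'\text{ is a uniformly random permutation of }W.\tag{4}$$

For $v\in W$ define
$$S^+(v)=\sum_{i:\,\sigma_i(v)\in W}\frac1{c_i(v)},\qquad S^-(v)=\sum_{i:\,\sigma_i^{-1}(v)\in W}\frac1{c_i(v)} .$$

**Lemma 7.** For $M\ge\max\{k,2\}$ and $\lambda>0$,
$$\mathbb P\Big(\max_{v\in W}S^+(v)>2+4\lambda\log M\Big)\le e\,kM\,2^{-\lambda}.$$
The same bound holds for $S^-$.

*Proof.* Fix $v\in W$, and write $C_i=C_i(v)$ and $c_i=c_i(v)$.

*Step 1: an exponential moment.* Condition on arbitrary feasible values of $\pi$ on a fixed set $F\supseteq L$. Put
$$J=\{i:f_i(v)\notin F\},\qquad S_F=\sum_{i\in J,\ c_i\le M}\frac1{c_i}.$$
We claim that under this conditioning
$$\mathbb E\,2^{S_F/(4\log M)}\le e.\tag{5}$$

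For $I\subseteq J$, let $X_I$ be the number of $i\in I$ such that $C_i$ contains no vertex $\sigma_j(v)$ with $j\in I\setminus\{i\}$.

Fix $I$, and reveal $\pi$ outside $A=\{f_i(v):i\in I\}$. This determines the set $\pi(A)=\{\sigma_i(v):i\in I\}$, and $\pi|_A$ is a uniform bijection onto it. It also determines $\sigma_i^{-1}(u)$ for every $i$ and every $u\notin\pi(A)$. Hence, for each $i\in I$, it determines the first vertex $z_i$ of $\pi(A)$ in the sequence
$$v,\ \sigma_i^{-1}(v),\ \sigma_i^{-2}(v),\ \dots$$
This vertex exists because $\sigma_i(v)\in\pi(A)$ occurs in the sequence. If $i$ is counted by $X_I$, then $z_i=\sigma_i(v)=\pi(f_i(v))$. Lemma 6 therefore gives $\mathbb E2^{X_I}\le e$.

Now choose $I$ at random, independently of $\pi$. First pick $\theta\in[1/M,1]$ with density $1/(\theta\log M)$. Then include each element of $J$ in $I$ independently with probability $\theta$.

The vertices $\sigma_j(v)$ are distinct, so at most $c_i-1$ indices $j\ne i$ have $\sigma_j(v)\in C_i$. Given $\pi$, an index $i\in J$ with $c_i\le M$ is therefore counted by $X_I$ with probability at least
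$$\int_{1/M}^1\theta(1-\theta)^{c_i-1}\frac{d\theta}{\theta\log M}=\frac{(1-1/M)^{c_i}}{c_i\log M}\ge\frac1{4c_i\log M}.$$
Thus $\mathbb E[X_I\mid\pi]\ge S_F/(4\log M)$, and Jensen's inequality proves (5).

*Step 2: conditioning on a shortest cycle.* For $j\in[k]$, let $\mathcal E(v,j)$ be the event that $c_j\le M$ and
$$\sum_{i:\ \sigma_i(v)\notin L\cup V(C_j),\ c_i\le M}\frac1{c_i}>4\lambda\log M .$$

Suppose that $S^+(v)>2+4\lambda\log M$, and choose $j\in[k]$ minimizing $c_j$. The terms of $S^+(v)$ with $c_i>M$ contribute at most $k/M\le1$. In particular, $c_j\le M$. At most $c_j$ indices $i$ have $\sigma_i(v)\in V(C_j)$, and each contributes at most $1/c_j$. So $\mathcal E(v,j)$ holds.

Now fix $j$. In a uniform permutation of $W$, the length of the cycle through $v$ is uniform on $\{1,\dots,|W|\}$. So (4) gives $\mathbb P(c_j\le M)\le M/|W|$.

Conditioning on the directed cycle $C_j$ amounts to prescribing $\pi$ on $F=L\cup f_j(V(C_j))$, and then $\pi(F)=L\cup V(C_j)$. The sum defining $\mathcal E(v,j)$ is then exactly $S_F$. By (5) and Markov's inequality,
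$$\mathbb P(\mathcal E(v,j))\le \frac{M}{|W|}\,e\,2^{-\lambda}.$$
Summing over $v$ and $j$ proves the bound for $S^+$.

Finally, $\pi^{-1}\sigma_i^{-1}\pi=\pi^{-1}f_i^{-1}$. So $S^-(v)$ equals the value of $S^+$ at $\pi^{-1}(v)$ for the permutations $\pi^{-1}\circ f_i^{-1}$. These satisfy the same hypotheses, which gives the bound for $S^-$. ∎

### 4.2 From a factor to a draft

Call $(G,L)$ *admissible* if:

- $|L|\le4n^{0.01}$;
- $G$ has a $k$-factor and has no loop at a vertex of $L$;
- if $k\le n^{1/6}$, then $G$ has no arc inside $L$.

For a permutation $\pi$ fixing $L$ pointwise, put $\pi G=\{(x,\pi(y)):(x,y)\in G\}$. Then $(\pi G,L)$ is admissible if and only if $(G,L)$ is.

**Lemma 8.** Let $(G,L)$ be admissible, and let $\pi$ be uniformly random among the permutations fixing $L$ pointwise. Then $(\pi G,L)$ has a draft with probability $1-O(s^{-3})$.

*Proof.* By König's theorem, a $k$-factor of $G$ splits into $k$ disjoint 1-factors. Regard them as permutations $f_1,\dots,f_k$, and use the notation of Section 4.1. The $\sigma_i$ are disjoint 1-factors of $\pi G$. We give the arcs $(v,\sigma_i(v))$ *colour* $i$.

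Call colour $i$ *bad* if $\sigma_i(x)\in L$ or $\sigma_i^2(x)\in L$ for some $x\in L$. Put $r=0$ if $k\le n^{1/6}$, and $r=\lceil n^{0.03}\rceil$ otherwise. In both cases $r\le k$, $r=o(\sqrt s)$ and $r|L|\le s^2$.

We claim that the following hold with probability $1-O(s^{-3})$.

- **(a)** Each $\sigma_i$ has at most $10\log n$ cycles meeting $W$.
- **(b)** $S^+(v),S^-(v)\le100\log^2s$ for all $v\in W$.
- **(c)** At most $r$ colours are bad.

For (a), recall that the number $K$ of cycles of a uniform permutation of $N$ points satisfies $\mathbb E2^K=N+1$. By (4), property (a) fails with probability at most $k(n+1)2^{-10\log n}\le n^{-4}$.

For (b), apply Lemma 7 with $M=s^2$ and $\lambda=12\log s$.

For (c), at most $|L|^2$ colours have an arc inside $L$, and none does if $k\le n^{1/6}$. For any other bad colour $i$, there are $x,y\in L$, possibly equal, with
$$f_i(x)\in W\quad\text{and}\quad\pi(f_i(x))=f_i^{-1}(y).$$
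If $k\le n^{1/6}$, such a triple $(i,x,y)$ exists with probability at most $k|L|^2/|W|\le n^{-0.3}$. If $k>n^{1/6}$, Lemma 6 shows that, with probability $1-n^{-\omega(1)}$, each pair $(x,y)$ occurs for at most $\log n$ colours. There are then at most $|L|^2(1+\log n)\le r$ bad colours.

Fix $\pi$ satisfying (a)–(c), and fix a set $I$ of exactly $r$ colours containing all the bad ones. We turn each colour into a spanning system of vertex-disjoint paths with all ends in $W$. One-vertex paths are allowed.

*Colours outside $I$.* Call an arc *free* if it does not meet $L$. In a colour $i\notin I$, every $x\in L$ meets two arcs and is followed by its own free arc $(\sigma_i(x),\sigma_i^2(x))$. So at least a third of the arcs of each cycle are free.

Delete one uniformly random free arc from each cycle of each such colour, independently. For $v\in W$, the number of deleted arcs with tail $v$ is a sum of independent indicators with mean
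$$\mu_v\le3S^+(v)\le300\log^2s.$$
By (a), $\sum_v\mu_v\le10k\log n=O(s^2)$. With $u=\lceil s^{1/3}\rceil$, the probability that some vertex is the tail of at least $u$ deleted arcs is at most
$$\sum_v\frac{\mu_v^u}{u!}\le O(s^2)\frac{(300\log^2s)^{u-1}}{u!}=o(1).$$
The same holds for heads, using $S^-$. Fix a choice in which every vertex is the tail of at most $s^{1/3}$ deleted arcs and the head of at most $s^{1/3}$.

*Colours in $I$.* Suppose that $r>0$. Let $Q$ be the set of arcs that meet $L$ and have a colour in $I$. It contains no loops, and every vertex of $L$ has in- and out-degree $r$ in $Q$. We recolour $Q$ with the colours of $I$ so that:

1. every vertex of $L$ has exactly one in-arc and one out-arc of each colour;
2. each colour has at most one arc inside $L$;
3. every vertex of $W$ meets at most one arc of $Q$ of each colour.

First give distinct colours to the arcs inside $L$, of which there are at most $|L|^2\le r$. The remaining arcs form $2|L|$ stars: for each $x\in L$, the arcs from $x$ to $W$ and the arcs from $W$ to $x$. We colour these stars one at a time.

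A star has $r'\ge r-|L|$ arcs, and exactly $r'$ colours are missing at its centre in its direction. Call one of its arcs *compatible* with one of these colours if that colour is not yet used at the arc's end in $W$.

Each arc is incompatible with at most $2|L|$ colours, since a vertex of $W$ meets at most $2|L|$ arcs of $Q$. Each colour is incompatible with at most $2|L|$ arcs, since it has been used at most $2|L|$ times. So the bipartite compatibility graph has minimum degree at least $r'-2|L|\ge r'/2$. By Hall's theorem it has a perfect matching, which colours the star.

By properties 1–3, each new colour class $Q_i$ is a system of disjoint paths whose interior vertices are exactly the vertices of $L$. It covers at most $3|L|$ vertices.

Add to $Q_i$ all arcs of $\sigma_i$ that avoid these vertices, and delete one arc from each cycle that remains. By (a), the result is a spanning path system with at least $n-6|L|-10\log n$ arcs. It therefore has at most $6|L|+10\log n$ paths, all with ends in $W$.

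*Adding fake arcs.* The $k$ path systems are arc-disjoint subsets of $\pi G$. Join the paths of each system cyclically by fake arcs. This gives Hamilton cycles satisfying (D1) and (D2).

The number of fake arcs is at most $10k\log n+6r|L|=O(s^2)$. Each vertex is an end of at most $2s^{1/3}+2r\le\sqrt s$ of them. So (D3) holds as well. ∎

## 5. Proof of Proposition 3

### 5.1 The exposure window

Define $p_0$ by
$$\mathbb P(\mathrm{Bin}(n,p_0)<k+s)=n^{-0.99},$$
and put $d=np_0$, $p_1=p_0+s/n$ and $p_2=14h/n$. By (1),
$$\mathbb P(\mathrm{Bin}(n,p_2)\le2h)\le n^{-5}.\tag{6}$$
Since $k+s\le2h$, it follows that $d\le14h$ and $p_1\le15h/n\le1/500$.

Markov's inequality gives $d\ge(k+s)(1-n^{-0.99})\ge k+s/2$, because $kn^{-0.99}=o(s)$. Also $(1-p_0)^n\le n^{-0.99}$ gives $d\ge\frac12\log n$. In summary,
$$d\ge k+\frac s2,\qquad \frac h3\le d\le14h,\qquad \frac{s^2}d\ge\frac{\varepsilon^2}{14}\log n.\tag{7}$$

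**Lemma 9.** $\mathbb P(\mathrm{Bin}(n,p_1)<k)\ge\frac12n^{-0.995}$.

*Proof.* Let $p\in[p_0,p_1]$ and $X\sim\mathrm{Bin}(n,p)$, and put $\Phi(p,j)=\mathbb P(X<j)+n^{-3}$. For $j\ge1$ we have the telescoping identity
$$j(1-p)\,\mathbb P(X=j)=\sum_{i<j}(np-i)\,\mathbb P(X=i).$$
Since $np\le15h$, (1) gives $\mathbb P(X\le np-12w)\le n^{-4}$. So the right side of the identity is at most $12w\,\Phi(p,j)$, and hence $j\,\mathbb P(X=j)\le24w\,\Phi(p,j)$. It follows that
$$\Phi(p,j+1)\le\Big(1+\frac{24w}j\Big)\Phi(p,j),\qquad
-\frac{\partial\Phi}{\partial p}(p,j)=\frac jp\,\mathbb P(X=j)\le\frac{24w}p\,\Phi(p,j).$$
Therefore
$$\log\frac{\Phi(p_0,k+s)}{\Phi(p_1,k)}\le\frac{24ws}d+\sum_{j=k}^{k+s-1}\log\Big(1+\frac{24w}j\Big).$$

By (7), the first term is at most $144\varepsilon\log n$. If $k\ge\log n$, the sum is at most $24ws/k\le96\varepsilon\log n$. If $k<\log n$, then $w\le\sqrt2\log n$, and the inequality $\log(1+x)\le\sqrt x$ bounds the sum by $2\sqrt{24ws}\le20\sqrt\varepsilon\log n$.

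In both cases the total is at most $0.005\log n$. Thus $\Phi(p_1,k)\ge n^{-0.995}$, which proves the lemma. ∎

Write $\Gamma_0=\Gamma(p_0)$ and $e_0=e_{\Gamma_0}$. Let $L$ be the set of vertices whose in-degree or out-degree in $\Gamma_0$ is less than $k+s$.

**Lemma 10.** With probability $1-O(s^{-3})$, all of the following hold.

- **(P1)** $p_1<\tau_k\le p_2$.
- **(P2)** $|L|\le4n^{0.01}$, and all in- and out-degrees of $\Gamma_0$ are at most $n/200$.
- **(P3)** If $|Z|\le|A|$, then $e_0(A,Z)$ and $e_0(Z,A)$ are at most $p_0|A||Z|+s|A|/8$.
- **(P4)** If $|A|,|B|\ge\varepsilon n/60$, then $e_0(A,B)\ge k|A||B|/n+n$.
- **(P5)** If $k\le n^{1/6}$, then any two distinct vertices of $L$ are at distance at least 5 in the underlying undirected graph of $D(p_2)$.

*Proof.* The out-degrees of $\Gamma(t)$ are mutually independent, and so are the in-degrees. So (P1) follows from Lemma 9 and (6), and (P2) follows from (1). Both fail with probability $O(n^{-4})$.

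For (P3), fix nonempty sets with $|Z|\le|A|=a$. The mean of $e_0(A,Z)$ is at most $da^2/n$. By (1), the bound on $e_0(A,Z)$ fails with probability at most
$$\exp\Big(-\frac{sa}{16}\log\Big(1+\frac s{8d}\cdot\frac na\Big)\Big)\le\Big(1+\frac na\Big)^{-as^2/(128d)}.$$
Here we used $\log(1+\theta x)\ge\theta\log(1+x)$ with $\theta=s/(8d)\le1$. The same estimate holds for $e_0(Z,A)$.

For given $a$, there are at most $(en/a)^{2a}\le(1+n/a)^{4a}$ choices of $(A,Z)$. We have $(1+n/a)^a\ge n$, and $s^2/d=\Omega(\log n)$ by (7). So the union bound gives failure probability $n^{-\omega(1)}$.

For (P4), by (7) the mean $d|A||B|/n$ exceeds the claimed bound by at least $s|A||B|/(3n)$. By (1), a given pair of sets fails with probability at most
$$\exp\big(-s^2|A||B|/(18dn)\big)=e^{-\Omega(n\log n)}.$$
There are at most $4^n$ pairs.

For (P5), fix $u\ne v$. A specified degree (in or out) of $u$ and a specified degree of $v$ depend on at most one common label. Ignoring that label makes them independent. Since $\mathbb P(\mathrm{Bin}(n-1,p_0)<k+s)\le n^{-0.99}/(1-p_0)$, we obtain $\mathbb P(u,v\in L)\le5n^{-1.98}$. This event is increasing in the labels.

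The event that $u$ and $v$ are within distance 4 is decreasing in the labels. Its probability is at most $\sum_{j=1}^4n^{j-1}(2p_2)^j=O(h^4/n)$. By Harris's inequality the two events are negatively correlated. So for $k\le n^{1/6}$, property (P5) fails with probability $O(n^{0.02}h^4/n)=O(n^{-0.3})$. ∎

### 5.2 The exposed digraph has a $k$-factor

Let $\tau^*$ be the least $t\ge p_0$ at which every vertex of $L$ has in- and out-degree at least $k$ in $D(t)$. Vertices outside $L$ already have both degrees at least $k$ in $D(p_0)$, so $\tau^*=\max\{p_0,\tau_k\}$. Define
$$G=\Big(\Gamma_0\cup\{\text{pairs of }\Gamma(\tau^*)\text{ meeting }L\}\Big)\setminus\{(x,x):x\in L\}.$$
All in- and out-degrees of $G$ are at least $k$.

**Lemma 11.** If (P1)–(P5) hold, then $(G,L)$ is admissible.

*Proof.* By (P1), $G\subseteq\Gamma(p_2)$. In view of (P2) and (P5), we only need to find a $k$-factor.

Suppose there is none. The properties we use are symmetric under reversing arcs, so we may assume that $G$ has an obstruction $(A,Z)$. Put $a=|A|$ and $z=|Z|$, and choose the obstruction with $a+z$ minimal.

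Every $x\in A$ has fewer than $k$ out-neighbours outside $Z$, as otherwise $(A\setminus\{x\},Z)$ would be an obstruction. So every $x\in A$ has an out-neighbour in $Z$, and in particular $z\ge1$. Similarly, every $y\in Z$ has at least $k+1$ in-neighbours in $A$, as otherwise $(A,Z\setminus\{y\})$ would be an obstruction.

We claim that
$$|A\setminus L|\ge a/2\qquad\text{and}\qquad e_G(L,Z)\le sz/8.\tag{8}$$

If $k>n^{1/6}$, this follows from $a\ge k+1\ge2|L|$ and $|L|\le s/8$.

Suppose that $k\le n^{1/6}$. By (P5), each vertex has at most one in-neighbour in $L$, which gives the second inequality. For each $x\in A\cap L$, choose an out-neighbour $y\in Z$ of $x$, and then an in-neighbour $x'\in A\setminus\{x\}$ of $y$. The distance between $x$ and $x'$ is at most 2. So by (P5), $x'\notin L$ and the map $x\mapsto x'$ is injective. This gives the first inequality.

Now count arcs of $\Gamma_0$ leaving vertices of $A\setminus L$, and arcs of $G$ leaving vertices of $A\cap L$. By (8), (P3) and $z<a$,
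$$e_G(A,V\setminus Z)\ge ka+s|A\setminus L|-e_0(A,Z)-e_G(L,Z)\ge ka+\frac{sa}4-p_0az .$$
The left side is less than $k(a-z)$. Hence $p_0az>kz+sa/4$, and so
$$p_0a>k+s/4\ge\varepsilon h/4.$$
By (7), $|V\setminus Z|\ge a\ge\varepsilon n/60$. Since $G$ contains all but at most $|L|$ arcs of $\Gamma_0$, property (P4) gives $e_G(A,V\setminus Z)\ge ka(n-z)/n$. This contradicts (2). ∎

### 5.3 Relabelling and sprinkling

Fix $L_0\subseteq V$ and a permutation $\pi$ fixing $L_0$ pointwise. Move each label $U_{xy}$ to the pair $(x,\pi(y))$. This map preserves the distribution of the labels.

It keeps all out-degrees of $\Gamma_0$, and it permutes the in-degrees only among vertices outside $L_0$. So it preserves the event $\{L=L_0\}$. For each $x\in L_0$, it also preserves the sets of labels on the non-loop pairs leaving $x$ and entering $x$. On the event $\{L=L_0\}$, it therefore preserves $\tau^*$ and sends $G$ to $\pi G$.

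Consequently $(G,L)$ has the same distribution as $(\pi G,L)$, where, given $(G,L)$, the permutation $\pi$ is uniform among those fixing $L$ pointwise. By Lemmas 8, 10 and 11, $(G,L)$ has a draft with probability $1-O(s^{-3})$.

Now condition on $\Gamma_0$ and on the labels of all pairs meeting $L$. These determine $G$, $L$ and whether (P2) holds. Suppose that (P2) holds and that a draft exists.

Let $\Omega$ be the set of non-loop pairs that do not meet $L$ and are not in $\Gamma_0$. Then $\Omega\cap G=\emptyset$. By (P2), every vertex outside $L$ has in- and out-degree at least $0.99n$ in $\Omega$.

The labels on $\Omega$ are conditionally independent and uniform on $(p_0,1]$. So $R=\Omega\cap\Gamma(p_1)$ contains each pair of $\Omega$ independently with probability $(p_1-p_0)/(1-p_0)\ge s/n$. By Lemma 5, $G\cup R$ contains $k$ arc-disjoint Hamilton cycles with conditional probability $1-O(s^{-3})$.

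Finally, if (P1) holds, then every non-loop arc of $G\cup R$ lies in $D(\tau_k)$. A union bound over the failure events proves Proposition 3. ∎

## 6. Proof of Proposition 4

A digraph on $n$ vertices is a *robust $(\nu,\beta)$-outexpander* if, for every set $S$ with $\beta n\le|S|\le(1-\beta)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$.

**Theorem (Kühn and Osthus [12, Theorem 1.2]).** For every $\alpha>0$ there is $\beta>0$ such that, for every $\nu>0$ and all sufficiently large $n$, the following holds. Every $r$-regular loopless robust $(\nu,\beta)$-outexpander on $n$ vertices with $r\ge\alpha n$ decomposes into $r$ Hamilton cycles.

**Lemma 12.** Uniformly for $\gamma n<k\le n-1$, the digraph $D(\tau_k)$ has a $k$-factor with probability $1-n^{-\omega(1)}$.

*Proof.* Put $g=n-k$. If $g=1$, then $D(\tau_k)$ is complete and is its own $k$-factor. Assume that $g\ge2$. By symmetry under reversal, it suffices to bound the probability that $D(\tau_k)$ has an obstruction $(A,Z)$.

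Write $a=|A|$ and $z=|Z|$. Since $e_{D(\tau_k)}(A,V\setminus Z)\ge ka-az$, an obstruction must have $a>k$.

*Case 1: $g>n^{1/4}$.* Let $t=(k+4\gamma^{-2}\sqrt g)/n$, which is less than 1. An out-degree of $D(t)$ is binomial with mean at most $k+4\gamma^{-2}\sqrt g$ and variance at least $\gamma g/2$. By the Berry–Esseen theorem, it is less than $k$ with probability at least some absolute constant $c>0$. The out-degrees are independent, so $\tau_k>t$ with probability at least $1-e^{-cn}$.

For any $A,B\subseteq V$, the number of pairs of $A\times B$ missing from $\Gamma(t)$ is binomial with mean at most $gn$. By (1), it exceeds its mean by $3n\sqrt g$ with probability at most $e^{-9n/5}$. Take a union bound over the $4^n$ pairs of sets. With probability $1-e^{-\Omega(n)}$, all $A,B$ of size at least $\gamma n$ then satisfy
$$e_{D(t)}(A,B)\ge t|A||B|-3n\sqrt g-n\ge k|A||B|/n .$$
Together with $\tau_k>t$ and (2), this excludes obstructions.

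*Case 2: $2\le g\le n^{1/4}$.* Choose $t$ with $(n-1)(1-t)=g-1$. An out-degree of $D(t)$ has the form $n-1-X$, where $X\sim\mathrm{Bin}(n-1,1-t)$ has mean and mode $g-1$.

By Markov's inequality, $\mathbb P(X<2(g-1))\ge1/2$. Hence $\mathbb P(X=g-1)\ge1/(4g)$. Moreover,
$$\frac{\mathbb P(X=g)}{\mathbb P(X=g-1)}=\frac{g-1}g\ge\frac12,\qquad\frac{\mathbb P(X=g-2)}{\mathbb P(X=g-1)}=\frac{k}{k+1}\ge\frac12 .$$
So each of the out-degrees $k-1$ and $k+1$ has probability at least $1/(8g)$. By independence and (1), with probability $1-e^{-\Omega(n^{3/4})}$ we have $\tau_k>t$, and at least $n/(16g)\ge2g^2$ vertices have out-degree greater than $k$ in $D(t)$.

On this event, suppose that $(A,Z)$ is an obstruction. Then $z\le n-a<g$ and $a-k\le g$. The set $A$ misses fewer than $g$ vertices, so it contains at least $g^2$ vertices of out-degree greater than $k$. Therefore
$$e_{D(\tau_k)}(A,V\setminus Z)\ge ka+g^2-az=k(a-z)+g^2-(a-k)z\ge k(a-z),$$
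a contradiction. ∎

*Proof of Proposition 4.* With probability $1-n^{-\omega(1)}$, for all $t\in[0,1]$ and all $A,B\subseteq V$,
$$\big|e_{D(t)}(A,B)-t|A||B|\big|\le n^{7/4},\qquad\delta^\pm(D(t))\ge tn-n^{3/4}.\tag{9}$$
Indeed, (1) and a union bound give these estimates, with half the error terms, for all $t\in\{0,1/n,\dots,1\}$. Monotonicity then gives (9) for all $t$.

By Lemma 12, with probability $1-O(1/n)$, both (9) holds and every $D(\tau_k)$ with $k>\gamma n$ has a $k$-factor. Assume this. Fix such a $k$, and let $F$ be a $k$-factor of $D(\tau_k)$.

Since $\delta^\pm(D(\tau_k))=k$, (9) gives
$$kn\le|D(\tau_k)|\le\tau_kn^2+n^{7/4}\le kn+2n^{7/4}.$$
So $\tau_k\ge\gamma-n^{-1/4}$, and $F$ omits at most $2n^{7/4}$ arcs of $D(\tau_k)$. Hence, for all $A,B\subseteq V$,
$$e_F(A,B)\ge\gamma|A||B|-4n^{7/4}.$$

Let $\beta$ be given by the Kühn–Osthus theorem for $\alpha=\gamma$, and put $\nu=\gamma\beta/2$. Suppose that $\beta n\le|S|\le(1-\beta)n$. Let $B$ be the set of vertices with fewer than $\nu n$ in-neighbours in $S$ in the digraph $F$. Then
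$$2\nu n|B|-4n^{7/4}\le e_F(S,B)\le\nu n|B|.$$
So $|B|=O(n^{3/4})$, and $n-|B|\ge|S|+\nu n$.

Thus $F$ is a $k$-regular robust $(\nu,\beta)$-outexpander, and it decomposes into $k$ Hamilton cycles. This proves Proposition 4 and completes the proof of Theorem 1. ∎
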